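\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gct}{Graph Cork Theorem}
\newtheorem*{rkt}{Rank Theorem}
\newtheorem*{ect}{Essential Cork Theorem}
\newcommand{\thisname}{}
\newtheorem{generic}[theorem]{\thisname}
\newenvironment{named}[1]{\renewcommand{\thisname}{#1}\begin{generic}}{\end{generic}}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\del}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
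\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{Higher Rank Corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finite cork theorem of Melvin and Schwartz to compact $4$-manifolds with arbitrary fundamental group and boundary. If $\pi_1(X)$ has $k$ generators, then every finite list of manifolds s-cobordant to $X$ arises by regluing one submanifold, homotopy equivalent to a wedge of $k$ circles, by the powers of a periodic map. The number $k$ is optimal. In particular, the cork theorem with contractible corks is false without simple connectivity. We show that it fails even for closed manifolds that are both homeomorphic and smoothly s-cobordant.
\end{abstract}

\maketitle
\parskip 3pt
\setcounter{section}{-1}

\section{Introduction}

A \emph{cork of rank $k$} is a compact $4$-manifold $C$ with the homotopy type of a wedge of $k$ circles, together with a diffeomorphism $h$ of $\del C$ whose mapping cylinder is the lateral boundary of some h-cobordism from $C$ to itself.\footnote{Unless stated otherwise, manifolds and cobordisms are smooth and oriented, and diffeomorphisms preserve orientation. Corners are smoothed without comment.} The \emph{order} of the cork is the order of $h$. In rank $0$ the h-cobordism always exists, because homotopy $4$-spheres bound contractible manifolds \cite{KM}, so corks of rank $0$ are the usual contractible ones. An embedding of $C$ in the interior of a $4$-manifold $X$ determines the \emph{twist}
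$$
X_{C,h}\ =\ (X-\inte C)\cup_h C .
$$
Since free groups have trivial Whitehead group, $X_{C,h}$ is s-cobordant to $X$ rel boundary.

Akbulut \cite{Ak1} discovered that contractible corks can change smooth structures. Curtis, Freedman, Hsiang and Stong \cite{CFHS} and Matveyev \cite{Mat} proved that one such twist relates any two homeomorphic closed simply-connected $4$-manifolds. Melvin and Schwartz \cite{MS} then showed that a single contractible cork of order $n$ produces any list of $n$ homeomorphic simply-connected $4$-manifolds that are closed or bounded by a homology sphere. Our first result removes the hypotheses on the fundamental group and on the boundary.

\begin{gct}
Let $X=X_0$ be a compact connected $4$-manifold whose fundamental group is generated by $k$ elements, and let $X_i$ $(i\in\Z_n)$ be $4$-manifolds with $\del X_i=\del X$. The following are equivalent.
\begin{enumerate}
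\item[(a)] Each $X_i$ is s-cobordant to $X$ rel boundary.
\item[(b)] There is a cork $(C,h)$ of rank $k$ and order $n$ in $X$ such that $X_{C,h^i}$ is diffeomorphic to $X_i$ rel boundary for every $i$.
\end{enumerate}
Both hold if the $X_i$ are homeomorphic to $X$ rel boundary and $H_1(X;\Z_2)=0$.
\end{gct}

One would prefer contractible corks, at least when the $X_i$ are homeomorphic. This is impossible. Not one of the $k$ circles can be spared, even for a pair of manifolds, and even if several twists are allowed.

\begin{rkt}
For every $k\ge1$ there are infinitely many compact $4$-manifolds with free fundamental group of rank $k$, all homeomorphic and s-cobordant rel boundary, such that no two are related by a finite sequence of cork twists whose ranks add up to less than $k$.
\end{rkt}

Here ``related'' means up to an arbitrary diffeomorphism, which need not fix the boundary. For $k=1$ the examples are knot surgeries on the fishtail neighborhood, and the theorem says that no sequence of contractible cork twists connects two of them. The same failure occurs without boundary. Call an embedded cork $C\subset X$ \emph{inessential} if $\pi_1(C)\to\pi_1(X)$ is trivial. All contractible corks are inessential.

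\begin{ect}
There are infinitely many closed $4$-manifolds, all homeomorphic and s-cobordant, such that no two are related by a finite sequence of twists along inessential corks.
\end{ect}

The obstruction comes from covering spaces. A cork that lifts to a cover has many disjoint lifts, and one may twist some of them and leave the rest alone. The result looks like the cover of one manifold on a large compact set, and like the cover of the other near infinity. For our examples, Heegaard Floer homology rules out such a hybrid.

The proof of the Graph Cork Theorem follows the plan of \cite{MS}: localize each cobordism, merge the pieces, and form a pinwheel. The last device goes back to \cite{Mat} and \cite{AKMR}. That one s-cobordism is a product outside a piece with the homotopy type of a graph is essentially in \cite[Chapter 7]{FQ}. What is added here is the bound on the rank and the periodic map realizing a whole list. Exotic fishtails were first obtained from knot surgery \cite{FS} by Akbulut \cite{Ak2}. Our closed examples use the reflection group trick \cite{Dav1} with a genus one handle and a flag-no-square triangulation, as do the exotic aspherical manifolds of Davis, Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS}. Their pairs, unlike ours, differ by contractible cork twists. The non-existence theorems of Tange \cite{Tan}, Yasui \cite{Yas} and Ladu \cite{Lad} concern infinite families or prescribed corks, whereas each of our pairs resists all contractible corks.

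Some things are not proved here. We make no claim about the complement of the cork, which in the closed simply-connected case can be taken simply-connected by \cite{MS}. For $k\ge2$ the sharpness of the rank is shown only for manifolds with boundary. We also do not decide whether contractible corks suffice for finite fundamental groups, or for closed manifolds with infinite cyclic fundamental group.

\section{Preliminaries}

\noindent{\bf AC handlebodies}\par\smallskip

A \emph{$2$-handlebody} is a manifold of dimension $4$ or $5$ built from a ball by adding $1$ and $2$-handles. The handles present its fundamental group. Call a presentation \emph{reducible} if all its relators can be removed by the following moves:
\begin{itemize}
\item change the free basis;
\item replace a relator by its inverse, by a conjugate, or by its product with another relator;
\item delete a generator $x$ and a relator equal to $x$, setting $x=1$ in the other relators.
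\end{itemize}
A $2$-handlebody is \emph{AC} if it has a handle structure with reducible presentation (compare the AC manifolds of type I in \cite{MS}). It is then homotopy equivalent to a wedge of circles. The relator of a $2$-handle that is attached after some others is determined only modulo the earlier relators, but the moves absorb this ambiguity. Write $\BB_r=\natural^r\,S^1\times B^4$.

\begin{lemma}[Andrews--Curtis \cite{AC}]\label{ac}
A $5$-dimensional AC handlebody is diffeomorphic to some $\BB_r$.
\end{lemma}

\begin{proof}
Moves of the first two kinds are realized by handle slides. Homotopic links in a $4$-manifold are isotopic, so a $2$-handle with relator $x$ can be moved to run exactly once over the $1$-handle $x$. The two handles then cancel, whatever the framing.
\end{proof}

The next lemma is the standard way of producing $2$-handles with prescribed relators; compare \cite{Kir, MS}.

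\begin{lemma}\label{handles}
Let $U$ be a $2$-handlebody in the interior of a compact connected $4$-manifold $X$, and set $E=X-\inte U$. One can add $1$-handles to $U$ inside $X$ so that the result $U^+$ has the following properties.
\begin{enumerate}
\item[(a)] Any finitely many loops in $\del U^+$ that are null-homotopic in $E$ are homotopic in $\del U^+$ to the attaching circles of disjoint $2$-handles in $X-\inte U^+$.
\item[(b)] Every element of the kernel of $\pi_1(U^+)\to\pi_1(X)$ is represented by such a loop.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a handle structure on $E$ relative to $\del U$ with no $0$-handles, and let $U^+$ be the union of $U$ with all its $1$-handles. Killing the attaching circles of its $2$-handles turns $\pi_1(\del U^+)$ into $\pi_1(E)$, and $\pi_1(U^+)$ into $\pi_1(X)$. For each loop in (a), create a cancelling $2/3$-pair and slide the new $2$-handle over the old ones until its attaching circle spells the required product of conjugates. Part (b) follows because $\pi_1(\del U^+)\to\pi_1(U^+)$ is onto.
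\end{proof}

\head{Twists and covering spaces}

Retracting the h-cobordism of a cork onto one end gives a homotopy equivalence $X_{C,h}\to X$ that is the identity outside $\inte C$. Fix such a choice for each cork. A finite sequence of twists leading from $X$ to $X'$ then gives a homotopy equivalence $f\colon X'\to X$, which preserves intersection numbers. A connected cover $\wt X$ of $X$ induces a cover of each manifold in the sequence, and $f$ lifts to a proper homotopy equivalence $\wt f\colon\wt X'\to\wt X$. We say that \emph{the corks lift} if the preimage of each cork is a disjoint union of copies of it.

\begin{named}{Transfer Lemma}\label{transfer}
Suppose that the corks lift, and let $\Lambda\subset\wt X'$ be compact. Then there is a manifold $X^*$, obtained from $\wt X$ by a \emph{finite} sequence of cork twists, and an embedding $\iota$ of a neighborhood of $\Lambda$ in $X^*$. The embedding is the identity on points of $\del\wt X'$ and satisfies $f^*\iota=\wt f$, where $f^*\colon X^*\to\wt X$ is the homotopy equivalence given by the finite sequence.
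\end{named}

\begin{proof}
Induct on the number of twists, the case of none being trivial. Let the last one lead from $X''$ to $X'$. Only finitely many lifts of its cork meet $\Lambda$. Enlarge $\Lambda$ to contain them, and undo the twists along them to obtain a compact set $\Lambda''\subset\wt X''$. By induction, a neighborhood of $\Lambda''$ embeds as required in a manifold obtained from $\wt X$ by finitely many twists. Twist this manifold along the images of those finitely many lifts.
\end{proof}

\head{Input from Heegaard Floer homology}

We use two inequalities. The first is due to Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OS}. Let $Z$ be a compact $4$-manifold with $\del Z=S^3$ and $b_1(Z)=b_2^+(Z)=0$. If a knot $K$ bounds a surface of genus $g$ in $Z$ whose class has coordinates $\alpha_i$ in a diagonalizing basis for the intersection form, then
\begin{equation}\label{tau}
2\tau(K)+\textstyle\sum|\alpha_i|-\sum\alpha_i^2\ \le\ 2g .
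\end{equation}

The second is due to Behrens and Golla \cite[Theorem 1.1]{BG}. For a closed connected $3$-manifold $Y$ with a torsion spin$^c$ structure $\ft$, put $\delta(Y,\ft)=4\underline d(Y,\ft)+2b_1(Y)$, where $\underline d$ is their twisted correction term. If $(Z,\fs)$ is a negative semidefinite spin$^c$ $4$-manifold with boundary $(Y,\ft)$, then
\begin{equation}\label{bg}
c_1(\fs)^2+b_2^-(Z)\ \le\ \delta(Y,\ft).
\end{equation}
The invariant $\delta$ is additive under connected sum, and equals $4d$ for rational homology spheres \cite[\S3]{BG}. Let $\ft_0$ denote the spin$^c$ structure with $c_1=0$, when there is exactly one. For odd $L>0$, the surgery formula \cite[Proposition 1.6]{NW} gives
\begin{equation}\label{surgery}
\delta(S^3_L(K),\ft_0)\ =\ L-1-8V_0(K).
\end{equation}
For the closed surface $\Sigma_g$ of genus $g$ set $\delta_g=\delta(\Sigma_g\times S^1,\ft_0)$. Its value will not matter.

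Let $K_n$ be the connected sum of $n\ge0$ copies of the positive untwisted Whitehead double of the right-handed trefoil. It has trivial Alexander polynomial, so it is topologically slice \cite[\S11.7]{FQ}. Its knot Floer complex agrees with that of the torus knot $T_{2,2n+1}$ up to an acyclic summand \cite{HKL}. Hence
\begin{equation}\label{knots}
g(K_n)=\tau(K_n)=n,\qquad V_0(K_n)=\lceil n/2\rceil ,
\end{equation}
where $g$ is the Seifert genus.

\section{Consolidating s-Cobordisms}

Throughout this section $X$ is a compact connected $4$-manifold with fundamental group $\pi$, and all cobordisms are rel boundary. If $D\subset\inte X$ and $\del D'=\del D$, write $X_{D,D'}=(X-\inte D)\cup D'$. Call an h-cobordism \emph{standard} if, as a $5$-manifold, it is diffeomorphic to some $\BB_r$.

\head{Localization}

\begin{named}{Localization Lemma}\label{local}
If $X'$ is s-cobordant to $X$, then there are an AC handlebody $D\subset\inte X$ and a standard h-cobordism from $D$ to a manifold $D'$ such that $X_{D,D'}\cong X'$ rel boundary.
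\end{named}

\begin{proof}
Put the s-cobordism in the usual normal form \cite[\S7.1]{FQ}. It then has $m$ handles of index $2$, $m$ of index $3$, and no others. The middle level $X_{1/2}$ contains the belt spheres $A_1,\dots,A_m$ and the attaching spheres $B_1,\dots,B_m$, joined by whiskers to a base point, with intersection numbers $\lambda(A_j,B_l)=\delta_{jl}$ in $\Z[\pi]$. Surgery on $A=\bigcup A_j$ gives $X$, and surgery on $B=\bigcup B_l$ gives $X'$. The manifolds $X_{1/2}$, $X_{1/2}-A$ and $X_{1/2}-B$ all have fundamental group $\pi$.

Following Casson \cite{Cas}, we may assume that $X_{1/2}-(A\cup B)$ has fundamental group $\pi$ as well. Indeed, the kernel of its fundamental group over $\pi$ is normally generated by the meridians $a_j$ of $A$, and also by the meridians $b_l$ of $B$. It is perfect, since the spheres have algebraic duals over $\Z[\pi]$. It is therefore normally generated by finitely many commutators $[a_j,gb_lg^{-1}]$, and each of these is killed by a finger move of $B$ through $A$.

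Leaving out one point of each $A_j\cap B_j$, match the points of $A\cap B$ in pairs $\{p,q\}$ that lie on the same two spheres and have opposite signs and equal group elements. On each sphere draw a fan of arcs from the end of the whisker to the intersection points, so that matched points are adjacent in the cyclic order of the fan. For $p\in A_{j(p)}\cap B_{l(p)}$, with sign $\epsilon(p)$, let $g_p$ be the loop that runs out along the whisker and arc of $A_{j(p)}$, and back along those of $B_{l(p)}$. Let $U_{1/2}$ be a regular neighborhood of the spheres and whiskers. Push each $g_p$ into $\del U_{1/2}$ by lifting its arcs to the normal circle bundles.

Let $U\subset X$ and $U'\subset X'$ be the results of surgering $U_{1/2}$ along $A$ and along $B$. The s-cobordism is a product outside a cobordism $Z_U$ from $U$ to $U'$, namely $U_{1/2}\times I$ with $3$-handles attached along $A\times0$ and $B\times1$. Now $U_{1/2}$ has a $1$-handle for each $g_p$ and a $2$-handle for each sphere, whose core is the complement of the fan. Each sphere passes once over its own $2$-handle and misses the others. So the $3$-handles cancel the $2$-handles, and $Z_U$ is a copy of some $\BB_r$, with fundamental group free on the $g_p$.

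Surgery turns the neighborhood of $A_j$ into a copy of $B^3\times S^1$ with core $a_j$. To these is attached the thickening of each $B_l$, punctured at its intersection points. Cutting the punctured spheres along their fans shows that $U$, and symmetrically $U'$, is a $2$-handlebody with presentation
$$
U:\ \Big(a_j,\,g_p\ \Big|\ \prod_{p\in B_l}g_p^{-1}a_{j(p)}^{\epsilon(p)}g_p\Big),\qquad
U':\ \Big(b_l,\,g_p\ \Big|\ \prod_{p\in A_j}g_p\,b_{l(p)}^{\epsilon(p)}g_p^{-1}\Big).
$$
The products are taken in the order of the fans. The choice of push-offs does not affect these words. The inclusions into $Z_U$ fix the $g_p$ and kill the meridians.

For each matched pair, the loop $g_pg_q^{-1}$ is trivial in $\pi$, and so is null-homotopic in the exterior of $U_{1/2}$. Lemma~\ref{handles}(a) provides a union $Q$ of $1$-handles and $2$-handles in this exterior, with one $2$-handle for each loop $g_pg_q^{-1}$. Set
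$$
D=U\cup Q,\qquad D'=U'\cup Q,\qquad Z=Z_U\cup(Q\times I).
$$
In all three presentations, use the new relators to eliminate one generator from each matched pair. No relators remain for $Z$, so $Z$ is some $\BB_r$ by Lemma~\ref{ac}. For $D$, adjacent factors cancel and the $l$th relator becomes a conjugate of $a_l^{\pm1}$. Thus $D$ is AC, and in the same way so is $D'$. The three manifolds are homotopy equivalent to wedges of circles, and their fundamental groups are free on the same basis, consisting of the surviving $g_p$ and the $1$-handles of $Q$. Hence $Z$ is an h-cobordism.
\end{proof}

\head{Consolidation}

The rank of the h-cobordism just constructed is uncontrolled. We now merge several of them and lower the rank at the same time.

\begin{named}{Consolidation Theorem}\label{consolidate}
Suppose that $\pi$ is generated by $k$ elements and that $X_0=X,X_1,\dots,X_{n-1}$ are s-cobordant to $X$. Then there is a $2$-handlebody $C_0\subset\inte X$, and for $0\le i<n$ an h-cobordism $Z_i\cong\BB_k$ from $C_0$ to a manifold $C_i$, such that $X_{C_0,C_i}\cong X_i$ rel boundary. Here $Z_0=C_0\times I$.
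\end{named}

\begin{proof}
For $i>0$, Lemma~\ref{local} gives an AC handlebody $D_i\subset X$ and a standard h-cobordism $Z(D_i)$ from it that realizes $X_i$. Let $D_0\cong\natural^kS^1\times B^3$ be a neighborhood of a wedge of circles $t_1,\dots,t_k$ generating $\pi$, and put $Z(D_0)=D_0\times I$. For a codimension zero submanifold $\cV\supset D_i$ write
$$
Z_i(\cV)\ =\ Z(D_i)\cup\big((\cV-\inte D_i)\times I\big).
$$
This is an h-cobordism starting at $\cV$, and replacing $\cV$ by its other end turns $X$ into $X_i$.

Isotope the $D_i$ to be thin neighborhoods of their $2$-dimensional cores, in general position. They then meet only in boxes $D^2\times D^2$ where two $2$-handles are plumbed. Join the $0$-handle of $D_0$ to each of the other $0$-handles by a $1$-handle, and call the union $\cU$.

We claim that $Z_i(\cU)$ is standard for every $i$. Build $\cU$ from $D_i$ by adding the other $D_j$ one at a time, beginning with $D_0$ if $i\ne0$. Suppose that the union $\cV$ built so far is a $2$-handlebody with $Z_i(\cV)$ standard. To add $D_j$, first add its $0$ and $1$-handles and the connecting $1$-handle. What remains of a $2$-handle of $D_j$ is $\Delta\times D^2$, where $\Delta$ is its core with a hole for each box shared with $\cV$. Adding this amounts to adding a $1$-handle for each hole and then one $2$-handle. The attaching circle reads the original relator, with conjugates of the boundaries of the holes inserted. Those boundaries bound disks in $\cV$, so they can be ignored. The new presentation is thus that of $D_j$ with extra free generators. It is reducible, and Lemma~\ref{ac} completes the induction. The argument also shows that $\cU$ is a $2$-handlebody whose fundamental group is free and has $\pi_1(D_0)$ as a free factor.

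Enlarge $\cU$ to $\cU^+$ as in Lemma~\ref{handles}. Each $Z_i(\cU^+)$ is still standard, and $\pi_1(\cU^+)$ has a free basis $t_1,\dots,t_k,x_1,\dots,x_s$. Choose a word $w_j$ in the $t$'s with the same image in $\pi$ as $x_j$. By Lemma~\ref{handles} there are $2$-handles in $X$ attached to $\cU^+$ along the classes $x_jw_j^{-1}$. Let $C_0$ be the result of adding them, and set $Z_i=Z_i(C_0)$. Since $\pi_1(Z_i(\cU^+))=\pi_1(\cU^+)$, the manifold $Z_i$ is obtained from $\BB_{k+s}$ by attaching $2$-handles along $s$ members of a free basis. By Lemma~\ref{ac}, $Z_i\cong\BB_k$.
\end{proof}

\head{Pinwheels}

In \cite{MS} the $C_i$ are arranged around a $4$-ball, which here would multiply the rank by $n$. We arrange them around a hub that already carries their fundamental group.

\begin{named}{Pinwheel Lemma}\label{pinwheel}
In the situation of Theorem~\ref{consolidate} there is a cork $(P,h)$ of rank $k$ and order $n$ in $X$ with $X_{P,h^j}\cong X_{C_0,C_j}$ rel boundary for all $j\in\Z_n$.
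\end{named}

\begin{proof}
Let $Y$ be the common boundary of the $C_i$. As $C_0$ is a $2$-handlebody, $\pi_1(Y)\to\pi_1(C_0)$ is onto. Choose a wedge of $k$ circles in $Y$ representing a free basis of $\pi_1(C_0)$, and let $H\subset Y$ be a regular neighborhood of it. Each inclusion $H\subset C_i$ is a homotopy equivalence. Write $H=F\times J$, where $F$ is a disk with $k$ holes and $J$ is an interval. Put $Y^\circ=Y-\inte H$ and
$$
V_i\ =\ C_i\cup_{Y^\circ}-C_0 .
$$

We claim that $V_i\cong H\times I$ rel boundary. The manifold $V_i$ is the exterior of $H\times I\subset Y\times I$ in $\del Z_i\cong\#^kS^1\times S^3$, and $H\times I$ is a regular neighborhood of a wedge of circles representing a free basis of $\pi_1(\del Z_i)$. Any two such wedges are equivalent, because $1$-handle slides realize all changes of basis and homotopy implies isotopy for graphs in a $4$-manifold. So $V_i\cong\natural^kS^1\times B^3$. Every diffeomorphism of the boundary of this manifold extends over it \cite{LP, Cerf}, which proves the claim.

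Take $F\times D^2$ as the hub. Choose disjoint arcs $J_s\subset S^1$ $(s\in\Z_n)$ such that a rotation of order $n$ carries $J_s$ to $J_{s-1}$, and use the rotation to identify all the \emph{sockets} $F\times J_s$ with $H$. Let $P_j$ be the hub with $C_{s+j}$ glued along $H$ into socket $s$, for every $s$. Set $P=P_0$. Then $P$ is homotopy equivalent to $H$. The $P_j$ all have the same boundary, obtained from that of the hub by replacing each socket with $Y^\circ$. The rotation induces a diffeomorphism $h$ of order $n$ of this boundary, and $h^j$ extends to a diffeomorphism $P\to P_j$. Twisting by $h^j$ is therefore the same as replacing $P$ by $P_j$. Using the h-cobordisms $-Z_s\cup Z_{s+j}$ in the sockets shows that $P$ and $P_j$ are h-cobordant, so $(P,h)$ is a cork of rank $k$.

To embed $P$, glue a copy of $-C_0$ to it along the copy of $Y^\circ$ at each socket $s\ne0$. The result $\wh P$ is the hub with $C_0$ in socket $0$ and $V_s$ in each other socket. By the claim each $V_s$ is a collar on its socket, and the hub is a collar on socket $0$. Thus $\wh P\cong C_0\cup(H\times I)$, which we embed in $X$ as $C_0$ together with part of an exterior collar. Replacing $P$ by $P_j$ changes $C_0$ to $C_j$ in socket $0$. In every other socket it changes $V_s$ to $V_{s+j}$, and by the claim this has no effect. Hence $X_{P,h^j}\cong X_{C_0,C_j}$.
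\end{proof}

\section{Fishtails}

\noindent{\bf Knotted fishtails}\par\smallskip

Let $K\subset S^3$ be a knot with exterior $E_K$, meridian $\mu$ and longitude $\ell$, and write $S^1=\R/\Z$. Define $N_K$ by attaching a $2$-handle to $S^1\times E_K$ along $\frac12\times\mu$, with framing $-1$ relative to the product framing of the boundary $3$-torus. For the unknot $O$ this is the fishtail neighborhood, and in general it is the result of knot surgery on a regular fiber. The boundaries of the $N_K$ are identified with one another using $S^1$, $\mu$ and $\ell$. Since $\mu$ normally generates the knot group, $\pi_1(N_K)=\Z$.

There is a second description. Blow up $S^1\times S^3$ at one point of the torus $S^1\times K$, and let
$$
T_K\ \subset\ S^1\times S^3\,\#\,\CPb
$$
be the proper transform. Then $N_K$ is the exterior of $T_K$, and the core of the $2$-handle is the part of the exceptional sphere lying in this exterior. In particular $\del N_K$ is a circle bundle over the torus with Euler number $\pm1$.

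The universal cover $\wt N_K$ is $\R\times E_K$ with a $2$-handle attached at each level in $\frac12+\Z$. A \emph{segment} is the part of $\wt N_K$ lying over an interval $[-L,L]$, with $L$ a positive integer. Its second homology is generated by the \emph{chain spheres}, each made of two consecutive cores and an annulus $I\times\mu$. Every chain sphere projects to the class $\pm[T]\in H_2(N_K)$, where $T$ is the torus $S^1\times\mu$ pushed into the interior. Note that $T\cdot T=0$.

\begin{lemma}\label{scob}
If $K$ is topologically slice, then $N_K$ is both s-cobordant and homeomorphic to $N_O$ rel boundary.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of a locally flat concordance from $O$ to $K$. It is a topological homology cobordism rel boundary from $E_O$ to $E_K$, and $\pi_1(V)$ is normally generated by $\mu$. Let $W$ be the union of $S^1\times V$ with the product of the $2$-handle and $I$. This is a cobordism rel boundary from $N_O$ to $N_K$, and both inclusions are isomorphisms on $\pi_1=\Z$. On universal covers the relative homology at the two ends is $H_*(V,E_O)=0$ and $H_*(V,E_K)=0$. So $W$ is a topological h-cobordism.

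The Kirby--Siebenmann invariant of $(V,\del V)$ vanishes by additivity, since $V\cup(S^1\times D^2\times I)=S^3\times I$. The invariant of $S^1\times V$ rel boundary is its pullback. Hence the smooth structure on the boundary extends over the $5$-manifold $S^1\times V$ \cite[Essay IV]{KS}, making $W$ a smooth s-cobordism. It is topologically a product because $\Z$ is a good group \cite[Theorem 7.1A]{FQ}.
\end{proof}

\head{Closing up}

Let $G$ be a once-punctured torus. Attach $G\times D^2$ to $N_K$ along $0\times\ell$ with the product framing, and call the result $M_K$. Since $\ell$ is null-homotopic in $N_K$,
$$
\pi_1(M_K)=\Z*\Gamma,\qquad \Gamma\cong\Z^2,
$$
where $\Gamma$ is the image of $\pi_1(G)$. A minimal genus Seifert surface for $K$ and $G$ fit together to form a closed surface $S_K\subset M_K$. It has genus $g(K)+1$, its fundamental group has image $\Gamma$, and
$$
S_K\cdot S_K=0,\qquad S_K\cdot T=\pm1 .
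$$

The ordinary reflection trick would produce copies of $-N_K$, whose covers have positive classes, and these would ruin our estimate. We therefore use a second kind of chamber. Let $\nu$ be the tubular neighborhood of $T_K$, oriented so that $\del\nu=\del N_K$. Set $M_*=\nu\cup(G\times D^2)$, with the same attaching map as before. Then $M_*$ and all the $M_K$ have the same connected boundary $Y$. The curve $\ell$ has infinite order in $\pi_1(\nu)=\Z^2$.

Choose a flag-no-square triangulation of $Y$ \cite{PS}. Let $\cW$ be the associated right-angled Coxeter group, and $\cW'$ its commutator subgroup, which is torsion-free and has finite index. The reflection trick \cite{Dav1} glues chambers indexed by $w\in\cW$ along the dual cells of the triangulation, orienting them by the parity of $w$. The gluing involves only $Y$. We may thus take the chamber at $w$ to be $M_K$ when $w\in\cW'$, and $\pm M_*$ otherwise. Call the result $\overline X_K$ and define the closed manifold
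$$
X_K\ =\ \overline X_K/\cW' .
$$
Elements of $\cW'$ have even length, so all copies of $M_K$ are positively oriented. Just one chamber of $X_K$ is $M_K$, and $X_K$ is obtained from $X_O$ by replacing a copy of $N_O$ with $N_K$.

We need two standard facts. First, the chambers of $\overline X_K$ can be listed, starting with a copy of $M_K$, so that each meets the union of its predecessors in a $3$-ball (\cite[Remark 10.6]{Dav1}; see also \cite[\S3]{DHHRS}). So $\overline X_K$ is an increasing union of boundary sums of chambers, and the chambers are $\pi_1$-injective. (These are PL statements, which suffices in dimension four.) Second, replacing each chamber by the cone on $Y$ gives the Davis cube complex of $\cW$, with one vertex for each chamber. By the no-square condition this complex is CAT$(-1)$ when it is built from small regular hyperbolic cubes \cite[\S12.6 and Appendix I.6]{Dav2}.

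\begin{lemma}\label{tori}
Every subgroup $A\cong\Z^2$ of $\pi_1(X_K)$ is conjugate into the fundamental group of a chamber.
\end{lemma}

\begin{proof}
In the universal cover of $X_K$, replace each component of the preimage of a chamber by the cone on its boundary. This gives a simply-connected complex $\mathcal D$ that covers the Davis complex, with branching only at the vertices. The links of $\mathcal D$ are covers of those of the Davis complex, so they satisfy the link condition. There are finitely many shapes of cells. Hence $\mathcal D$ is a complete CAT$(-1)$ space \cite[II.5]{BH}, and every cellular isometry is elliptic or hyperbolic \cite{Bri}. The group $\pi_1(X_K)$ acts on $\mathcal D$, freely and with discrete orbits away from the vertices. The vertex stabilizers are the conjugates of the chamber groups.

If a nontrivial element of $A$ is elliptic, its fixed set is convex and consists of vertices. That set is then a single vertex, which $A$ must fix. Otherwise $A$ preserves the unique axis of one of its elements, and acts on it freely by translations, with a discrete orbit. This is impossible for $\Z^2$.
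\end{proof}

Let $X_{K,\Gamma}$ be the cover of $X_K$ corresponding to $\Gamma\subset\pi_1(M_K)$.

\begin{lemma}\label{exhaust}
Every compact subset of $X_{K,\Gamma}$ lies in a submanifold $P_0\natural P_1\natural\cdots\natural P_r$, where $P_1,\dots,P_r$ are segments and $P_0$ is a segment with $G\times D^2$ attached along $0\times\ell$. The same holds for the universal cover of $X_K$, without $P_0$. In particular, every spherical class in $H_2(X_K)$ is a multiple of $[T]$.
\end{lemma}

\begin{proof}
Both covers factor through $\overline X_K$. A compact subset therefore lies in a finite union of covers of chambers, glued along $3$-balls in the pattern of a tree. All of these are universal covers, except for one $\Gamma$-cover of $M_K$ in the case of $X_{K,\Gamma}$. It suffices to examine them separately.

The universal cover of $M_*$ is a tree of copies of $\R^2\times D^2$ and $\wt G\times D^2$, glued along copies of $\R\times D^2$ in their boundaries. Each piece is exhausted by $4$-balls and each gluing region by $3$-balls. So any compact subset lies in a boundary sum of $4$-balls, which is a $4$-ball.

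The two covers of $M_K$ are trees of copies of $\wt N_K$ and of covers of $G\times D^2$. In the $\Gamma$-cover, exactly one of the latter is $G\times D^2$ itself. All the others are $\wh G\times D^2$, where $\wh G$ is a plane with infinitely many holes, each attached to a different copy of $\wt N_K$. A compact subset of $\wh G$ lies in a disk with finitely many holes. Such a disk is built from collars on the holes by adding a $0$-handle and joining it to each collar by a $1$-handle. Its thickening therefore just forms the boundary sum of the adjacent pieces.

For the last assertion, $\pi_2(X_K)$ is the second homology of the universal cover, and we have shown that this is generated by chain spheres.
\end{proof}

\head{A genus bound}

The next estimate is useful because no finite sequence of cork twists can evade it.

\begin{named}{Genus Lemma}\label{genus}
Let $X^*$ be obtained from $X_{K,\Gamma}$ by finitely many cork twists. Let $S\subset X^*$ be a closed connected surface of genus $g$, with $S\cdot S=0$ and $S\cdot\beta\ne0$ for some $\beta\in H_2(X^*)$. Then $8V_0(K)\le\delta_g$.
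\end{named}

\begin{proof}
Choose $P=P_0\natural\cdots\natural P_r$ as in Lemma~\ref{exhaust}, so large that all the twists take place in its interior and the twisted manifold $P^*$ carries $S$ and $\beta$. We may assume that $P_0$ lies over $[-L,L]$ with $L$ odd. The group $H_2(P)$ is generated by chain spheres and the class $\sigma$ of the lift of $S_K$ to $P_0$.

Let $\mathbb T_j(K)$ be the trace of $j$-surgery on $K$. We first embed $P_0$ in $\mathbb T_L(K)\,\#\,2L\,\CPb$. Regard $[-L,L]\times S^3_0(K)$ as a collar in $\mathbb T_0(K)$, with the boundary at level $L$. Write $S^3_0(K)=E_K\cup V$, where $V$ is the surgery solid torus. The collar contains $[-L,L]\times E_K$. The curve $\ell$ bounds a meridian disk of $V$, and adding a trivial handle to this disk gives an embedding of $G\times D^2$ in $[-\frac14,\frac14]\times V$ with the correct framing. Then $\sigma$ becomes the generator of $H_2(\mathbb T_0(K))$.

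It remains to embed the $2L$ two-handles. Their attaching circles are parallel to the core of $V$, which is the belt circle of the $2$-handle of the trace. Run the $L$ circles at negative levels down through $[-L,-\frac14)\times V$ along disjoint annuli, and cap them off with parallel cocores. Blowing up one point on each of the resulting disks gives it framing $-1$. Run the $L$ circles at positive levels up through $(\frac14,L]\times V$ to the boundary. There they are parallel meridians of $K$, and we attach new $2$-handles to them with framing $-1$. Blowing down these meridians changes the framing of $K$ from $0$ to $L$, so the ambient manifold is now $\mathbb T_L(K)\,\#\,2L\,\CPb$.

The core of each of the $2L$ handles, minus a cocore of the trace, represents an exceptional class $e_i$. Number those from the positive levels $1,\dots,L$. Each chain sphere has the form $e_i-e_j$. With $\sigma$ suitably oriented, $\sigma\cdot e_i$ is $1$ for $i\le L$ and $0$ otherwise. Thus
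$$
\eta\ =\ \sigma+e_1+\cdots+e_L
$$
is orthogonal to all the $e_i$, has square $L$, and generates $H_2(\mathbb T_L(K))$.

Each of $P_1,\dots,P_r$ is the exterior of an annulus in a blow-up of $I\times S^3$. It therefore embeds in a connected sum of copies of $\CPb$, again with chain spheres of the form $e_i-e_j$. Altogether, $P$ embeds in
$$
R\ =\ \mathbb T_L(K)\,\#\,b\,\CPb
$$
for some $b$. The characteristic class $x=\eta-e_1-\cdots-e_b$ has square $L-b$. It is orthogonal to $\sigma$ and to the chain spheres, and hence to all of $H_2(P)$.

Replace $P$ by $P^*$ to obtain $R^*$, which is homotopy equivalent to $R$ rel boundary. Let $\fs$ be the spin$^c$ structure on $R^*$ with $c_1(\fs)$ dual to $x$. It restricts to $\ft_0$ on $S^3_L(K)$. Since $x\cdot S=0$, it also restricts to $\ft_0$ on the boundary $S\times S^1$ of a tubular neighborhood of $S$. Remove from $R^*$ this neighborhood, and a neighborhood of an arc joining it to $\del R^*$. What is left is a manifold $Z$ with boundary $S^3_L(K)\,\#\,(\Sigma_g\times S^1)$.

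The form of $R^*$ has type $(1,b)$, and $[S]$ is isotropic and nonzero because $S\cdot\beta\neq0$. The image of $H_2(Z)$ in $H_2(R^*)$ is $[S]^\perp$, which contains $x$. So $Z$ is negative semidefinite, $b_2^-(Z)=b-1$, and $c_1(\fs|_Z)^2=L-b$. Now \eqref{bg} and \eqref{surgery} give
$$
(L-b)+(b-1)\ \le\ L-1-8V_0(K)+\delta_g ,
$$
which is the desired inequality.
\end{proof}

\section{Main Results}

\noindent{\bf Proof of the Graph Cork Theorem}\par\smallskip

We noted in the introduction that (b) implies (a). The converse is Theorem~\ref{consolidate} followed by Lemma~\ref{pinwheel}.

For the last statement, a homeomorphism $X\to X_i$ rel boundary gives a smooth structure on the boundary of the topological manifold $X\times I$, equal to that of $X$ at one end and that of $X_i$ at the other. By \cite[Essay IV]{KS}, the only obstruction to extending it lies in
$$
H^4(X\times I,\del(X\times I);\Z_2)\ \cong\ H_1(X;\Z_2)\ =\ 0 .
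$$
Any extension is an s-cobordism, by the topological invariance of Whitehead torsion. \qed

\head{Proof of the Rank Theorem}

Let $N^k_K$ be the interior connected sum of $k$ copies of $N_K$. Its fundamental group is free of rank $k$. By Lemma~\ref{scob}, the manifolds $N^k_{K_n}$ $(n\ge0)$ are all homeomorphic and s-cobordant rel boundary. We prove the following statement.
\begin{quote}
\emph{If a sequence of twists of total rank less than $k$ turns $N^k_K$ into a manifold diffeomorphic to $N^k_J$, then $|\tau(K)|\le g(J)$.}
\end{quote}
Twists can be reversed, so the theorem then follows from \eqref{knots}.

The manifold $N^k_K$ is the exterior of $k$ copies of $T_K$ in $X=\#^k(S^1\times S^3\,\#\,\CPb)$. Perform the twists in $X$, away from these tori, to obtain $X'$. A diffeomorphism between circle bundles over the torus with nonzero Euler number is isotopic to a bundle map \cite[Satz 10.1]{Wal}, and so extends over the disk bundles. Hence $X'$ with its $k$ tori is diffeomorphic to $X$ with $k$ copies of $T_J$.

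The first homology groups of the corks generate a subgroup of rank less than $k$ in $H_1(X)=\Z^k$. Choose an epimorphism $\phi\colon H_1(X)\to\Z$ that kills this subgroup, and let $\wt X$ and $\wt X'$ be the corresponding infinite cyclic covers. The corks lift. The preimages of the $k$ spheres $\mathrm{pt}\times S^3$ cut $\wt X$ into compact blocks indexed by $\Z$, each a punctured $\#^k\CPb$, and the same is true of $\wt X'$. In both covers the exceptional spheres form a basis of $H_2$, and up to sign they are the only classes of square $-1$.

The map $\phi$ is nonzero on one of the tori. Let $A$ be a component of the preimage of that torus. It is an open annulus that lies in both covers. In $\wt X$ it is a blow-up of $\R\times K$, and in $\wt X'$ it is a blow-up of $\R\times J$. Working in $\wt X'$, cut $A$ along a cross-section $J$ and cap off either half with a Seifert surface of genus $g(J)$ in that cross-section. The resulting properly embedded surface $\Pi$ meets each exceptional sphere at most once. So it has intersection number $0$ or $\pm1$ with every class of square $-1$.

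Apply the Transfer Lemma~\ref{transfer} to the covers of the torus exteriors, taking $\Lambda$ to be the part of the Seifert surface in the exterior. Then put the disk bundles back. We obtain a copy of $\Pi$ in a manifold $X^*$ that differs from $\wt X$ by finitely many twists, and this copy agrees with a half of $A$ outside a compact set. The proper homotopy equivalences from $X^*$ and from $\wt X'$ to $\wt X$ agree on $\Pi$. Hence $\Pi$ still has intersection number $0$ or $\pm1$ with every class of square $-1$ in $X^*$.

Let $\Omega\subset X^*$ correspond to the union of a long run of consecutive blocks. Take it large enough to be connected, to contain all the twists, and to contain the compact part of $\Pi$ that differs from the half of $A$. Then $\Pi\cap\Omega$ is a surface of genus $g(J)$. Its boundary is a knot in one boundary sphere of $\Omega$, namely $K$ or its mirror image, according to the half of $A$ chosen. Cap off the other boundary spheres with balls. The result has the homotopy type and intersection form of a punctured connected sum of copies of $\CPb$ and $S^1\times S^3$. Surger loops that miss $\Pi$ and represent a basis of its first homology. This makes $b_1=0$, and changes neither the form nor the coordinates $\alpha_i\in\{0,\pm1\}$ of the surface. Since $\sum|\alpha_i|=\sum\alpha_i^2$, inequality \eqref{tau} gives $\pm\tau(K)\le g(J)$. \qed

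\head{Proof of the Essential Cork Theorem}

By Lemma~\ref{scob}, the closed manifolds $X_{K_n}$ are all homeomorphic and s-cobordant. We prove the following statement.
\begin{quote}
\emph{If a sequence of twists along inessential corks turns $X_K$ into a manifold diffeomorphic to $X_J$, then $8V_0(K)\le\delta_{g(J)+1}$.}
\end{quote}
Granting this, choose $n_0<n_1<\cdots$ so that $8\lceil n_j/2\rceil>\delta_{n_i+1}$ whenever $i<j$. By \eqref{knots}, the manifolds $X_{K_{n_j}}$ are then as required.

Let $f\colon X_J\to X_K$ be the homotopy equivalence given by the twists. The surface $S_J\subset X_J$ has genus $g(J)+1$ and square zero, and it has nonzero intersection with a spherical class, namely the class of the torus $T$ in $X_J$. The image of $\pi_1(S_J)$ in $\pi_1(X_K)$ is a subgroup $A\cong\Z^2$. By Lemma~\ref{tori} we may assume that $A$ lies in the fundamental group of a chamber.

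That chamber cannot be a copy of $\pm M_*$. If it were, $f|_{S_J}$ would lift to the cover of $X_K$ corresponding to the group of the chamber. By the Hopf exact sequence, the second homology of this cover is generated by classes in the chamber and spherical classes. Lemma~\ref{exhaust} would then show that $f_*[S_J]$ is the sum of a class in the chamber and a multiple of $[T]$. Both terms are orthogonal to $[T]$, and hence to every spherical class in $X_K$. This is a contradiction, because $f$ preserves intersection numbers.

So $A\subset\pi_1(M_K)=\Z*\Gamma$, and by the Kurosh subgroup theorem $A$ is conjugate into $\Gamma$. It follows that $S_J$ lifts to the cover of $X_J$ that corresponds under $f$ to $X_{K,\Gamma}$. The lift has square zero. It has nonzero intersection with some lift of a sphere representing $[T]$, since these intersection numbers add up to $S_J\cdot T=\pm1$. Inessential corks lift to every cover. The Transfer Lemma~\ref{transfer} therefore places the lifted surface and the lifted sphere in a manifold obtained from $X_{K,\Gamma}$ by finitely many twists. The Genus Lemma~\ref{genus} now gives $8V_0(K)\le\delta_{g(J)+1}$. \qed

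\begin{remark*}
Apply the Graph Cork Theorem inside the fishtail. It shows that any finitely many of the closed manifolds $X_{K_n}$ are the twists of a single cork of rank one. For the examples in the Essential Cork Theorem, then, exactly one circle is needed.
\end{remark*}

\end{document}
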